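# Charm loops in the electromagnetic dipole contribution to $\bar B\to X_s\gamma$ at $O(\alpha_s^3)$ and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact charm quark mass dependence of all terms $C_FT_R^n\alpha_s^{n+1}$ in the dipole operator contribution to the photon energy spectrum and the total rate of $\bar B\to X_s\gamma$, for every $n$. At $O(\alpha_s^3)$ this gives all contributions with two closed quark loops. At the same order we obtain the $m_c$-dependence of the plus-distributions for all color factors.

## 1 Introduction

The decay $\bar B\to X_s\gamma$ first arises at one loop in the Standard Model, and its rate places strong constraints on new particles. The measured branching ratio for $E_\gamma>1.6$ GeV is [1]

$$\mathrm{Br}(\bar B\to X_s\gamma)=(3.49\pm0.19)\times10^{-4}.\tag{1.1}$$

The next-to-next-to-leading order (NNLO) prediction has an uncertainty of about 4%, now that the interpolation in the charm quark mass has been removed [2].

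The largest contribution is the self-interference of the electromagnetic dipole operator $O_7$. Its NNLO corrections were found in [3], and Asatrian, Ewerth, Gabrielyan and Greub worked out their exact $m_c$-dependence in [4]. At third order (N³LO), the endpoint region was studied in [5] and the form factors were computed in [6]. Fael, Lange, Schönwald and Steinhauser [7] recently obtained the spectrum and the total rate for three classes of terms: those with massless quark loops, those with two bottom loops, and the leading-color part. Their charm quark is massless. For massless loops, chains of quark bubbles are also known to all orders [8].

A massless charm quark requires $c\bar c$ final states to be counted, whereas the measurements exclude them. With these states excluded, the rate contains powers of $\ln(m_c/m_b)$, so the massless result is not its limit. To our knowledge, the $m_c$-dependence of the $(O_7,O_7)$ contribution has not been given beyond the order of [4].

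In the present paper we obtain three results, each exact in $m_c/m_b$:

1. The terms with the maximal number of closed quark loops at every order in $\alpha_s$, for any mixture of massless, charm and bottom loops, with or without $c\bar c$ production. The charm effects are one-fold integrals of elementary functions.
2. As a special case, the three double-fermionic N³LO structures that contain a charm loop.
3. The plus-distributions of the two remaining N³LO charm structures.

The $\delta(1-z)$ and regular terms of these last two structures are not determined here, so the N³LO charm contribution is not yet complete.

The methods are established ones. We use the dispersive treatment of bubble chains, including massive loops [9], Euclidean weight functions [10], and the summation of $\overline{\rm MS}$ counterterms for many flavors [11]. A massive gluon was used for the photon spectrum in [12]. The third result follows from endpoint factorization [13], with the charm quark placed in the hard function as in [14].

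Section 2 contains the results, their checks and their numerical size. Renormalization is treated in appendix A, the individual cuts in appendix B, and the evaluation of the integrals in appendix C.

## 2 Results for the charm quark contribution

We follow the conventions of [4]. The operator

$$O_7=\frac{e}{16\pi^2}\,\overline m_b(\mu)\,(\bar s\sigma^{\mu\nu}P_Rb)F_{\mu\nu}\tag{2.1}$$

contributes to the partonic rate as

$$\Gamma_{77}=\frac{G_F^2\alpha_{\rm em}\overline m_b^2(\mu)m_b^3}{32\pi^4}|V_{tb}V_{ts}^*|^2\,|C_7^{\rm eff}(\mu)|^2\int_{z_0}^1dz\,\frac{dG_{77}}{dz},\qquad z=\frac{2E_\gamma}{m_b}.\tag{2.2}$$

There are $N_L$ massless flavors, $N_V$ flavors of pole mass $m_c$ and $N_H$ flavors of pole mass $m_b$. We put $N_F=N_L+N_V+N_H$, $\rho=m_c^2/m_b^2$ and $L_\rho=\ln\rho$. With $a=\alpha_s(\mu)/(4\pi)$ in the $N_F$-flavor $\overline{\rm MS}$ scheme,

$$\frac{dG_{77}}{dz}=\delta(1-z)+C_F\sum_{n\ge1}a^n\widehat H^{(n)}(z).\tag{2.3}$$

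The function $\widehat H^{(2)}$ has components $\widehat H^{(2,\rm a)}$, $\widehat H^{(2,\rm na)}$ and $\widehat H^{(2,\rm NL)}$ with color factors $C_F$, $C_A$ and $T_RN_L$, besides those for massive loops. The charm-dependent part of $\widehat H^{(3)}$ is

$$T_RN_V\Big[C_F\widehat H^{(3,\rm aV)}+C_A\widehat H^{(3,\rm naV)}+T_R\big(N_L\widehat H^{(3,\rm LV)}+N_V\widehat H^{(3,\rm VV)}+N_H\widehat H^{(3,\rm HV)}\big)\Big].\tag{2.4}$$

Consider first the terms of order $a^{n+1}$ with $n$ closed quark loops. Each loop needs at least two gluon vertices, and so does the open quark line. This uses up all powers of the coupling. The diagrams are therefore the $O(\alpha_s)$ ones with $n$ bubbles inserted in the gluon line.

Let $k$ be the gluon momentum, and define

$$\tau=-\frac{k^2}{m_b^2},\qquad \tau_0=e^{5/3}\frac{\mu^2}{m_b^2},\qquad\lambda=\ln\frac\tau{\tau_0},\qquad\beta=\frac43T_R\,a.$$

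The massive bubbles are $p_c=p(\tau/\rho)$ and $p_b=p(\tau)$, where

$$p(t)=-\frac53+\frac4t+\Big(1-\frac2t\Big)v\ln\frac{v+1}{v-1},\qquad v=\sqrt{1+4/t},\qquad p(0)=0.\tag{2.5}$$

The insertions replace $a$ by the function $A(\tau)$ in

$$A=\frac a{1-\beta(P+Q)},\qquad A_\ell=\frac a{1-\beta P},\tag{2.6}$$

$$P=N_L\lambda+N_V\ln\frac{m_c^2}{\mu^2}+N_H\ln\frac{m_b^2}{\mu^2},\qquad Q=N_Vp_c+N_Hp_b.$$

Here $A_\ell$ is the same chain in a theory with only the massless loops and with the decoupled coupling $a_\ell=A_\ell(\tau_0)$. We write $\beta_\ell=\frac43T_Ra_\ell$, and denote the spectrum of that theory by $dG_\ell/dz$. It is known [8], and is given in our notation in (B.11) and (B.12). All expressions are formal power series in $a$.

We now state the main result. To all orders, the terms with the maximal number of quark loops are

$$\boxed{\begin{aligned}\frac{dG_{77}}{dz}={}&\frac{dG_\ell}{dz}+C_F\Big[\langle A-A_\ell\rangle+a\,\kappa(N_F\beta)-a_\ell\,\kappa(N_L\beta_\ell)\Big]\delta(1-z)\\&+C_F\,a\beta N_L\int_0^{1-z}\frac{dx}x\,R(z,x)\left[\frac1{|1-\beta(P+Q)|^2}-\frac1{|1-\beta P|^2}\right]_{\tau=-x-i0}.\end{aligned}}\tag{2.7}$$

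Final states with charm are excluded, and the formula holds for all $\rho>0$. The bracket $\langle\cdots\rangle$ is defined by

$$\langle f\rangle={\rm FP}\!\int_0^\infty\frac{d\tau}\tau\,W(\tau)f(\tau),\qquad W=4\ln\xi+5-10\xi-3\xi^2+\frac{6\xi}{2-\xi},\tag{2.8}$$

with $\xi=2/(1+\sqrt{1+4/\tau})$. The symbol FP means that the integral is cut off at $\tau=T$, and that positive powers of $\ln(T/\tau_0)$ are dropped as $T\to\infty$.

With $s=1-z$ and $\omega=z(1-x/s)$, the real emission kernel is

$$R(z,x)=\frac{\omega^2}s-\Big(\frac4s+4-2s+4x\Big)\ln(1-\omega)-\Big(\frac4s-2s+2x\Big)\omega-\frac{2(2+x)\,\omega}{1-\omega}.\tag{2.9}$$

The function $\kappa$ comes from the renormalization of the operator:

$$\kappa(y)=\frac1y\int_0^yd\epsilon\,\frac{g(\epsilon)+2}\epsilon,\qquad g(\epsilon)=-\frac{2(1-2\epsilon)\,\Gamma(4-2\epsilon)}{3\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2\Gamma(3-\epsilon)}.\tag{2.10}$$

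Its first Taylor coefficients are $\kappa_0=\frac{13}3$, $\kappa_1=\frac34$ and $\kappa_2=-\frac7{36}-\frac43\zeta_3$.

If $c\bar c$ final states are to be included, one adds to (2.7), for $1-z>4\rho$,

$$C_F\,a\beta N_V\int_{4\rho}^{1-z}\frac{dx}x\,R(z,x)\,\frac{(1+2\rho/x)\sqrt{1-4\rho/x}}{|1-\beta(P+Q)|^2_{\tau=-x-i0}}.\tag{2.11}$$

For the total rate, $R(z,x)$ is replaced by its integral over $0<z<1-x$, and $x$ runs up to 1. With $\phi=\frac\pi2-3\arcsin\frac{\sqrt x}2$, this integral is

$$\begin{aligned}R(x)={}&\ln^2x-\frac43\phi^2+\Big(5-2x-\frac92x^2\Big)\ln x+\frac{(1-x)(77-x-4x^2)}6\\&+(3x^2-10x-20)\,\phi\,\sqrt{\frac x{4-x}}\,.\end{aligned}\tag{2.12}$$

Equations (2.7)–(2.12) are derived in appendices A and B.

From now on we set $\mu=m_b$. The $O(a^3)$ terms of (2.7) give the double-fermionic functions in (2.4):

$$\begin{aligned}\widehat H^{(3,\rm LV)}={}&\frac83L_\rho\widehat H^{(2,\rm NL)}+\frac{32}9\Big[\langle\lambda p_c\rangle+\kappa_2-\kappa_1L_\rho\Big]\delta(1-z)\\&+\frac{32}9\int_0^{1-z}\frac{dx}x\,R(z,x)\,{\rm Re}\,p(-x/\rho),\\ \widehat H^{(3,\rm VV)}={}&\frac{16}9L_\rho^2\widehat H^{(1)}+\frac{16}9\Big[\langle p_c^2+2L_\rho p_c\rangle+\kappa_2-\kappa_0L_\rho^2\Big]\delta(1-z),\\ \widehat H^{(3,\rm HV)}={}&\frac{32}9\Big[\langle(L_\rho+p_c)p_b\rangle+\kappa_2\Big]\delta(1-z).\end{aligned}\tag{2.13}$$

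The integral in the second line has no counterpart at NNLO. It describes a light quark pair produced by a gluon that also carries a charm loop. Because of it, the $m_c$-dependence at $z<1$ is no longer a pure logarithm.

We write the double-fermionic part of the total rate $G_{77}(0,m_b)$ as $C_F\,a\beta^2\sum_{i\le j}N_iN_jX_{ij}$. Then

$$\begin{aligned}X_{LV}&=2\big[(e_1-\kappa_1)L_\rho+\kappa_2+\langle\lambda p_c\rangle+I(\rho)\big],\\X_{VV}&=(e_0-\kappa_0)L_\rho^2+\kappa_2+\langle p_c^2+2L_\rho p_c\rangle,\\X_{HV}&=2\big[\kappa_2+\langle(L_\rho+p_c)p_b\rangle\big],\end{aligned}\qquad I(\rho)=\int_0^1\frac{dx}xR(x)\,{\rm Re}\,p(-x/\rho).\tag{2.14}$$

The constants $e_n$ are the coefficients of $C_Fa_\ell(N_L\beta_\ell)^n$ in the massless rate (B.12):

$$e_0=\frac{16}3-8\zeta_2,\qquad e_1=-\frac{251}{36}+\frac{64}3\zeta_2+12\zeta_3,\qquad e_2=\frac{5519}{324}-\frac{968}9\zeta_2+\frac{56}3\zeta_3-64\zeta_4.\tag{2.15}$$

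The charm-independent entries are $X_{LL}=e_2$, $X_{LH}=X_{LV}|_{\rho=1}$ and $X_{HH}=X_{VV}|_{\rho=1}$. For small $\rho$, the dominant new coefficient behaves as

$$\begin{aligned}X_{LV}={}&\frac12L_\rho^4+\frac{50}9L_\rho^3+\Big(\frac{617}{18}-8\zeta_2\Big)L_\rho^2+\Big(\frac{2338}{27}-\frac{100}3\zeta_2-24\zeta_3\Big)L_\rho\\&+\frac{19115}{108}-\frac{968}3\zeta_2-\frac{272}3\zeta_3-104\zeta_4-27\pi^2\sqrt\rho\,\Big(L_\rho+4\ln2-\frac{14}3\Big)+O(\rho L_\rho^2).\end{aligned}\tag{2.16}$$

We turn to the two remaining structures in (2.4). For $z\to1$ at fixed $\rho$, the spectrum equals a hard function times a convolution of jet and soft functions, up to terms integrable at $z=1$ [13]. Both massive quarks are integrated out in this limit. The convolution therefore depends on $N_V$ only through the $N_L$-flavor coupling.

Compare our theory with the $N_V=0$ theory at the coupling $a'=a(1+d_1a+d_2a^2+\dots)$ obtained by decoupling the charm quark. For the pole mass, the coefficients are [15]

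$$d_1=\frac43T_RN_VL_\rho,\qquad d_2=d_1^2+T_RN_V\Big[\Big(\frac{20}3C_A+4C_F\Big)L_\rho+\frac{32}9C_A-15C_F\Big].\tag{2.17}$$

Two-loop decoupling has no term mixing different massive flavors beyond the iterated one-loop terms. The two theories thus have the same $N_L$-flavor coupling through $O(a^3)$.

It follows that their singular spectra differ only by the ratio of their hard functions. By the $O(a^2)$ term of (2.7), this ratio is $1+a^2C_FT_RN_V\,k(\rho)+O(a^3)$, where

$$k(\rho)=\frac43\big[\langle p_c\rangle+\kappa_1-\kappa_0L_\rho\big]=\frac{124}{27}\pi^2+\Big(\frac{794}{27}+\frac89\pi^2\Big)L_\rho+f(\rho),\tag{2.18}$$

and $f$ is the function given in closed form in [4]. At N³LO the unknown $O(a^3)$ term of the ratio multiplies only $\delta(1-z)$. The charm-dependent plus-distributions of $\widehat H^{(3)}$ are therefore those of

$$2d_1\widehat H^{(2)}\big|_{N_V=0}+\big(d_2+C_FT_RN_Vk\big)\widehat H^{(1)}.$$

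Let $\mathcal D_j=[\ln^j(1-z)/(1-z)]_+$, and let $\simeq$ denote equality of the $\mathcal D_j$ terms. The lower orders are [3,7]

$$\begin{aligned}\widehat H^{(1)}&\simeq-4\mathcal D_1-7\mathcal D_0,\\ \widehat H^{(2,\rm a)}&\simeq8\mathcal D_3+42\mathcal D_2+\big(69+\tfrac83\pi^2\big)\mathcal D_1+\big(\tfrac{67}2+\tfrac{20}3\pi^2-8\zeta_3\big)\mathcal D_0,\\ \widehat H^{(2,\rm na)}&\simeq22\mathcal D_2+\big(\tfrac{95}9+\tfrac43\pi^2\big)\mathcal D_1+\big(-\tfrac{905}{18}+\tfrac{34}9\pi^2+4\zeta_3\big)\mathcal D_0.\end{aligned}$$

Inserting them, we find

$$\begin{aligned}\widehat H^{(3,\rm aV)}\simeq{}&\tfrac{64}3L_\rho\mathcal D_3+112L_\rho\mathcal D_2+\Big[\big(168+\tfrac{64}9\pi^2\big)L_\rho+60-4k(\rho)\Big]\mathcal D_1\\&+\Big[\big(\tfrac{184}3+\tfrac{160}9\pi^2-\tfrac{64}3\zeta_3\big)L_\rho+105-7k(\rho)\Big]\mathcal D_0,\\ \widehat H^{(3,\rm naV)}\simeq{}&\tfrac{176}3L_\rho\mathcal D_2+\Big[\big(\tfrac{40}{27}+\tfrac{32}9\pi^2\big)L_\rho-\tfrac{128}9\Big]\mathcal D_1\\&+\Big[\big(-\tfrac{4880}{27}+\tfrac{272}{27}\pi^2+\tfrac{32}3\zeta_3\big)L_\rho-\tfrac{224}9\Big]\mathcal D_0.\end{aligned}\tag{2.19}$$

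Together with (2.13), this fixes every charm-dependent plus-distribution at N³LO.

The literature provides several checks of (2.7), none of which was used in its derivation.

- At $O(a^2)$ the coefficient of $N_V$ in the total rate is $h(\rho)=\frac89[(e_0-\kappa_0)L_\rho+\kappa_1+\langle p_c\rangle]$. Its expansion from (C.3) agrees with [4] in all terms through $\rho^{3/2}$. At $m_c/m_b=0.26$, both formulas give $h=21.397$. (The number quoted in [4] corresponds to $h=21.32$, which the same formula gives at $m_c/m_b\approx0.2615$.)
- The NNLO coefficients of $N_L$ and $N_H$ come out as $37.8172$ and $-2.16077$, as in [4].
- At $O(a^3)$, the coefficients in eq. (4.13) of [7] should equal $X_{ij}/36$. For $X_{LL}$ the agreement is analytic. At $\rho=1$ we find $X_{LH}=-3.949$ and $X_{HH}=-6.822$, which also agree.

In the remainder of this section we evaluate the new terms at $m_c/m_b=0.26$. Appendix C gives $k=3.983$ and

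$$X_{LV}=-198.9,\qquad X_{VV}=-54.49,\qquad X_{HV}=-5.284.\tag{2.20}$$

For $C_F=4/3$ and $T_R=1/2$, the double-fermionic part of the coefficient of $a^3$ in $G_{77}(0,m_b)$ is

$$\begin{aligned}Y_3(N_H,N_L,N_V)={}&-122.50N_L^2-117.8N_LN_V-32.29N_V^2\\&-2.340N_LN_H-3.131N_HN_V-4.043N_H^2.\end{aligned}\tag{2.21}$$

For a massless charm quark, the physical one, and one as heavy as the $b$ quark, this gives respectively

$$Y_3(1,4,0)\approx-1973,\qquad Y_3(1,3,1)\approx-1503,\qquad Y_3(2,3,0)\approx-1133.\tag{2.22}$$

The physical value is 24% smaller in magnitude than the massless one used in [7]. For $\alpha_s=0.22$ the difference shifts $G_{77}$ by $+0.0025$. This is not the full N³LO charm effect, because the undetermined parts of $\widehat H^{(3,\rm aV)}$ and $\widehat H^{(3,\rm naV)}$ enter at the same order. We therefore do not update the branching ratio.

## Appendix A. Renormalization

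In the appendices $m_b=1$ and $d=4-2\epsilon$. The $k^\alpha k^\beta$ part of the dressed gluon propagator cancels by the Ward identity between the vertex and wave function corrections. It also drops out of the real emission. We keep only the $g^{\alpha\beta}$ part.

Let $\Pi_L$ and $\Pi_M$ be the bare one-loop vacuum polarizations of the massless and massive quarks. The bare chains are

$$A_B=\frac{a_B}{1+\Pi_L(\tau)+\Pi_M(\tau)},\qquad A_{\ell,B}=\frac{a_B}{1+\Pi_L(\tau)+\Pi_M(0)}.\tag{A.1}$$

The second is exactly the chain of the massless theory with bare coupling $a_B/(1+\Pi_M(0))$. The corresponding renormalized coupling tends to $a_\ell$ as $\epsilon\to0$.

The terms we consider are linear in the chain and in the operator counterterm, since any product would have fewer quark loops at a given order. We split $A_B=A_{\ell,B}+(A_B-A_{\ell,B})$, and add and subtract the operator counterterm of the massless theory. The first part then gives the finite distribution $dG_\ell/dz$.

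At each order the remainder $A_B-A_{\ell,B}$ vanishes like $\tau$, up to logarithms, as $\tau\to0$. Its real and virtual contributions are therefore separately infrared finite, and only the ultraviolet divergence has to be treated.

The virtual correction to the rate, in units of $C_F$, has the form

$$e^{\gamma\epsilon}\mu^{2\epsilon}\int_0^\infty\frac{d\tau}{\tau^{1+\epsilon}}\,\big[c(\epsilon)+w(\tau,\epsilon)\big]\,\big(A_B-A_{\ell,B}\big),\tag{A.2}$$

where $w=O(1/\tau)$ at large $\tau$, and the couplings are made dimensionless by the factor $\mu^{2\epsilon}$. The term with $w$ is finite and may be evaluated at $\epsilon=0$.

The constant $c$ is obtained by setting the external momenta and $m_b$ to zero in the integrands. The vertex then gives $(d-4)^2/d$, because $\gamma^\alpha\gamma^\beta\sigma^{\mu\nu}\gamma_\beta\gamma_\alpha=(d-4)^2\sigma^{\mu\nu}$. Each of the two wave function factors gives $-(d-2)^2/d$. Including the angular measure,

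$$c(\epsilon)=\frac{2\,[(d-4)^2-(d-2)^2]}{d\,\Gamma(2-\epsilon)}=-\frac{4(1-2\epsilon)}{\Gamma(3-\epsilon)},\qquad c(0)=-2.\tag{A.3}$$

For $N$ massless flavors, the chain expressed through the renormalized coupling is

$$\frac a{1+N\beta\,(y-1)/\epsilon},\qquad y=D(\epsilon)\Big(\frac{\mu^2}\tau\Big)^\epsilon,\qquad D(\epsilon)=6e^{\gamma\epsilon}\frac{\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}.\tag{A.4}$$

Since $D=1+\frac53\epsilon+O(\epsilon^2)$, we have $y=1+O(\epsilon^2)$ at $\tau=\tau_0$. With $y$ as integration variable, the $c$-term of this chain from the region $\tau>\tau_0$ is

$$-\frac a{N\beta}\,g(\epsilon)\ln\Big(1-\frac{N\beta}\epsilon\Big)+O(\epsilon),\qquad g=\frac{c\,e^{\gamma\epsilon}}D.\tag{A.5}$$

This is the function $g$ of (2.10). Write $g=\sum_jg_j\epsilon^j$. The $\overline{\rm MS}$ counterterm removes the poles of (A.5) and leaves

$$a\sum_{j\ge1}\frac{g_j}j\,(N\beta)^{j-1}=a\,\kappa(N\beta).$$

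The expansion $g=-2\big[1-\frac{13}6\epsilon-\frac34\epsilon^2+(\frac7{24}+2\zeta_3)\epsilon^3+\dots\big]$ gives the coefficients quoted below (2.10).

For $\tau>\tau_0$ we add and subtract the chain with $N_F$ massless flavors, whose four-dimensional limit is $A_0=a/(1-N_F\beta\lambda)$. The difference $A-A_0$ falls like $1/\tau$ up to logarithms, and the counterterms do not depend on the masses. The renormalized $c$-term is therefore

$$-2\int_0^{\tau_0}\frac{d\tau}\tau(A-A_\ell)-2\int_{\tau_0}^\infty\frac{d\tau}\tau(A-A_0)+a\,\kappa(N_F\beta)-a_\ell\,\kappa(N_L\beta_\ell).\tag{A.6}$$

At each order $A_0-A_\ell$ is a polynomial in $\lambda$. The two integrals thus combine to $-2\,{\rm FP}\!\int\frac{d\tau}\tau(A-A_\ell)$. Adding the $w$-term gives the coefficient of $\delta(1-z)$ in (2.7), with $W=w(\tau,0)-2$.

## Appendix B. Individual cut contributions

**Two-particle cuts.** To find $w$, we insert a factor $\tau^{-u}$ in the gluon propagator. The $c$-term and the $s$ quark self-energy are then scaleless. For $-1<{\rm Re}\,u<0$ the diagrams give

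$$\widetilde V(u)=\int_0^\infty d\tau\,\tau^{-1-u}\,w(\tau).$$

Let $p$, $p'$ and $q$ be the momenta of the $b$ quark, the $s$ quark and the photon. The operator vertex is proportional to $\Gamma=\not\varepsilon\not q\,P_R$, and we choose $\varepsilon\cdot p=\varepsilon\cdot p'=0$. The numerator of the vertex correction is

$$(2p'^\alpha+\gamma^\alpha\not k)\,\Gamma\,(2p_\alpha+\not k\gamma_\alpha).$$

We introduce Feynman parameters and shift $k=l-x_1p-x_2p'$. Between on-shell spinors, the terms of degree zero, one and two in $k$ reduce to $2\Gamma$, $-2(x_1+x_2)\Gamma$ and $(d-4)^2l^2\Gamma/d$. The last one vanishes at $\epsilon=0$ in the stated range of $u$. In units of $aC_F$, the vertex correction is thus

$$\delta\Gamma=-2\int_{x_1+x_2<1}dx_1\,dx_2\,\frac{(1-x_1-x_2)^{1+u}}{[x_1(x_1+x_2)]^{1+u}}=\frac{2(1+u)\,\Gamma(u)\Gamma(-2u)}{\Gamma(2-u)}.\tag{B.1}$$

The $b$ quark self-energy is

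$$\Sigma=\frac1u\int_0^1dx_1\,(1-x_1)^u\,\frac{4-2(1-x_1)\not p}{[x_1-x_1(1-x_1)p^2]^{u}}.$$

Its derivative on the mass shell gives

$$\delta Z_{2b}=-\frac{6(1-u^2)\,\Gamma(u)\Gamma(1-2u)}{\Gamma(3-u)},\tag{B.2}$$

in agreement with [11]. The sum $\widetilde V=2\,\delta\Gamma+\delta Z_{2b}$ is

$$\widetilde V(u)=-\frac{2(1+u)(2+2u-3u^2)\,\Gamma(u)\Gamma(1-2u)}{u\,\Gamma(3-u)}.\tag{B.3}$$

We invert the Mellin transform by summing the residues at $u=-n$. For $\tau>4$,

$$w(\tau)=\sum_{n\ge1}\binom{2n}n(-\tau)^{-n}\Big[6+\frac2n-\frac4{n+1}-\frac{18}{n+2}\Big].\tag{B.4}$$

The sums with weights $1$, $\frac1n$, $\frac1{n+1}$ and $\frac1{n+2}$ follow from the Catalan generating function. They equal, respectively,

$$\frac\xi{2-\xi}-1,\qquad2\ln\xi,\qquad\xi-1,\qquad\frac{\xi(\xi+2)}6-\frac12.$$

This gives $w-2=W$ as in (2.8), and analyticity extends the result to all $\tau>0$.

**Cuts through the gluon chain.** At each order, $(A-A_\ell)/\tau$ has no pole at $\tau=0$ and vanishes at infinity. It therefore obeys the unsubtracted dispersion relation

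$$\frac{A-A_\ell}\tau=\int_0^\infty\frac{dx}x\,\frac{\sigma(x)}{x+\tau},\qquad\sigma(x)=-\frac1\pi\,{\rm Im}\,(A-A_\ell)\Big|_{\tau=-x-i0}.\tag{B.5}$$

The real contribution is the rate for emitting a gluon of squared mass $x$, weighted with $\sigma(x)\,dx/x$. In the allowed range $x<1$,

$$-\frac1\pi\,{\rm Im}\,A=a\beta\;\frac{N_L+N_V\,\theta(x-4\rho)\,(1+2\rho/x)\sqrt{1-4\rho/x}}{|1-\beta(P+Q)|^2}.\tag{B.6}$$

The two terms in the numerator are the cuts through a light bubble and through a charm bubble. The first, minus the discontinuity of $A_\ell$, produces the second line of (2.7). The second produces (2.11).

It remains to compute the emission rate. Put $y=p'\cdot q/p\cdot q$. The $s$ and $b$ quark propagators have denominators $s=1-z$ and $-\Delta$, where $\Delta=1-yz$. We normalize the Born trace to 2 and use $\sum_\varepsilon\not\varepsilon\not q\not r\not q\not\varepsilon=4(q\cdot r)\not q$ for any vector $r$. The squared diagrams and their interference are

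$$T_{ss}=\frac{4z^2[s(1-y)-x]}{s^2},\qquad T_{sb}=\frac{8yz^2}{s\Delta},\qquad T_{bb}=\frac{4yz^2\,[\Delta+y(yz-x-3)]}{\Delta^2}.\tag{B.7}$$

The three-body phase space, divided by the two-body one, is $z\,dz\,dy/(16\pi^2)$ with $0<y<1-x/s$. In units of $aC_F$, the spectrum is then

$$R(z,x)=\frac z2\int_0^{1-x/s}dy\,(T_{ss}+T_{sb}+T_{bb}).\tag{B.8}$$

Integrating over $\Delta$ from $1-\omega$ to 1 gives (2.9). At $x=0$ this reduces to the known $\widehat H^{(1)}$ for $z<1$.

To integrate over $z$, note that $s(1-\omega)=s^2-xs+x$, and define

$$J=\int_x^1\frac{ds}{s^2-xs+x}=\frac{2\phi}{\sqrt{x(4-x)}},\qquad J_1=\int_x^1\frac{ds}{1-\omega}=\frac{xJ-\ln x}2.$$

The logarithmic integrals needed are

$$\begin{aligned}\int_x^1ds\,\ln(1-\omega)&=x-1-xJ_1+2xJ,\\ \int_x^1ds\,2s\ln(1-\omega)&=-\frac{1-x^2}2-x(1-x)+x(2-x)J_1+x^2J,\\ \int_x^1\frac{ds}s\,\ln(1-\omega)&=\frac{\phi^2}3-\frac{\ln^2x}4.\end{aligned}\tag{B.9}$$

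The first two follow by parts. Both sides of the third vanish at $x=1$ and have derivative $-J/2-\ln x/(2x)$. The terms of (2.9) that are polynomial in $\omega$ give $3(1-x^2)\ln x+\frac23(1-x)(8-7x-x^2)$. Adding everything yields (2.12).

**The massless chain.** Let $K(\nu)=\int_0^1dx\,x^{\nu-1}J$. With $x=st$ we have $\omega=(1-s)(1-t)$, and expanding in $\omega$ gives

$$K(\nu)=\sum_{n\ge0}\Big[\frac{n!}{(\nu)_{n+1}}\Big]^2.$$

The equation $x(4-x)J'+(2-x)J=-3$ implies $\nu K(\nu+1)=(4\nu-2)K(\nu)-3/\nu$. Using also $(\phi^2)'=-\frac32J$, we obtain for $M(u)=\int_0^1dx\,x^{-1-u}R(x)$

$$\begin{aligned}M(u)={}&\Big(\frac2u-6+\frac4{1-u}-\frac{18}{2-u}\Big)K(1-u)-\frac2{u^3}-\frac5{u^2}-\frac{77}{6u}\\&+\frac8{(1-u)^2}-\frac{22}{1-u}+\frac{17}{2(2-u)}+\frac2{3(3-u)}.\end{aligned}\tag{B.10}$$

The chain $A_\ell$ is generated from $(\tau_0/\tau)^u$ by the operation $\mathcal B=a_\ell\sum_{n\ge0}(-N_L\beta_\ell\,\partial_u)^n\big|_{u=0}$. The spectral density of $\tau^{-u}$ is $-x^{-u}\sin(\pi u)/\pi$. Continuing from ${\rm Re}\,u<0$, we find for $z<1$

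$$\frac{dG_\ell}{dz}=-C_F\,\mathcal B\Big[\tau_0^u\,\frac{\sin\pi u}\pi\int_0^{1-z}\frac{dx}{x^{1+u}}R(z,x)\Big].\tag{B.11}$$

The term proportional to $\delta(1-z)$ is fixed by the total rate,

$$G_\ell=1+C_F\,a_\ell\,\kappa(N_L\beta_\ell)+C_F\,\mathcal B\Big[\tau_0^u\Big(\widetilde V(u)-\frac{\sin\pi u}\pi M(u)\Big)+\frac2u\Big].\tag{B.12}$$

Here $2/u$ is the $c$-term from the region $\tau<\tau_0$. The Euler sums in $K$ give $K(1-u)=\zeta_2+4\zeta_3u+\frac{41}4\zeta_4u^2+\dots$, so that

$$\begin{aligned}\widetilde V={}&-\frac2{u^2}-\frac7u-\Big(\frac{17}2+4\zeta_2\Big)-\Big(\frac{25}4+14\zeta_2+4\zeta_3\Big)u-\Big(\frac{41}8+17\zeta_2+14\zeta_3+18\zeta_4\Big)u^2+\dots,\\M={}&-\frac2{u^3}-\frac5{u^2}+\frac{2\zeta_2-\frac{77}6}u+\Big(8\zeta_3-11\zeta_2-\frac{343}{36}\Big)+\Big(\frac{41}2\zeta_4-44\zeta_3-\frac{\zeta_2}2-\frac{821}{216}\Big)u+\dots\end{aligned}\tag{B.13}$$

The poles at $u=0$ cancel in (B.12), and the remaining terms give (2.15).

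## Appendix C. Evaluation of the integrals

On a contour with $-1<{\rm Re}\,u<0$, the massive bubble has the Mellin–Barnes representation

$$p(t)=\int\frac{du}{2\pi i}\,t^{-u}\,m(u),\qquad m(u)=\frac{6\pi\,\Gamma(2-u)^2}{u\sin(\pi u)\,\Gamma(4-2u)}.\tag{C.1}$$

Near $u=0$,

$$\ln[u^2m(u)]=\tfrac53u+\tfrac{31}{18}u^2+\big(\tfrac{197}{81}-2\zeta_3\big)u^3+\big(\tfrac{1231}{324}-3\zeta_4\big)u^4+\dots$$

We abbreviate $\int\frac{d\tau}\tau$ by $\int$, so that $\langle f\rangle=\int wf-2\,{\rm FP}\!\int f$. The finite parts of $\int p_c$ and $\int\lambda p_c$ are the coefficients of $u^0$ and $u^1$ in $(\rho/\tau_0)^um(u)$:

$${\rm FP}\!\int p_c=\frac{L_\rho^2}2+\frac{31}{18},\qquad{\rm FP}\!\int\lambda p_c=\frac{L_\rho^3}6+\frac{31}{18}L_\rho+\frac{197}{81}-2\zeta_3.\tag{C.2}$$

The other finite parts reduce to these and to convergent integrals. To see this, write $L_\rho+p_c=\lambda+r_c$, where $r_c=O(1/\tau)$ at large $\tau$.

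Inserting (C.1) into the integrals with $w$ and $R$ gives

$$\int wp_c=-6\int\frac{du}{2\pi i}\,\frac{\pi^2\rho^u}{\sin^2\pi u}\,\frac{(1+u)(2+2u-3u^2)}{u^2(2-u)(1-2u)(3-2u)},\tag{C.3}$$

$$\int w\lambda p_c+I(\rho)=\int\frac{du}{2\pi i}\,\rho^u\,m(u)\Big[-\widetilde V'(u)-\frac53\widetilde V(u)+\cos(\pi u)M(u)\Big].\tag{C.4}$$

For small $\rho$ we close the contour to the right. By (B.13), the factor multiplying $\rho^u$ in (C.4) has at $u=0$ the pole part

$$-\frac6{u^5}-\frac{56}{3u^4}+\frac{8\zeta_2-\frac{617}{18}}{u^3}+\frac{38\zeta_2+24\zeta_3-\frac{2941}{54}}{u^2}+\frac{\frac{484}3\zeta_2+48\zeta_3+52\zeta_4-\frac{60623}{648}}u.$$

At $u=\frac12$ we have $\widetilde V\approx9/(u-\frac12)$, $m=\frac32\pi^2$ and $m'/m=4\ln2-3$, while $\cos(\pi u)M$ is regular. These two poles and (C.2) give (2.16).

The numbers in section 2 were evaluated by hand. The convergent $\tau$-integrands are analytic for $|{\rm Im}\ln\tau|<\pi$, so the trapezoidal rule in $\ln\tau$ converges exponentially. With nodes at integer powers of 4 and $\rho=0.0676$, it gives:

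| integrand | $wp_c$ | $w\lambda p_c$ | $wp_c^2$ | $wp_b$ | $wp_cp_b$ | $r_cp_c$ | $r_cp_b$ |
|---|---|---|---|---|---|---|---|
| integral | 1.2653 | 0.3747 | 2.9347 | 0.2636 | 0.6308 | 2.5642 | 0.3548 |

The first two entries agree to better than $10^{-3}$ with the residue series of (C.3) and (C.4). For $I(\rho)$, the poles at $u=0,1,2,3$ of the last term in (C.4) give

$$I=-1.2209+2.4269-2.3546-0.0026\approx-1.151.$$

Inserting these values into (2.14) yields (2.20).

At $\rho=1$ the same rule gives $\int w\lambda p_b=-0.0502$ and $\int wp_b^2=0.1595$. The Taylor series of $p$, integrated with (B.10), gives $I(1)=-0.0713$. These are the inputs to the comparison with [7].
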